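# Rational group algebras of arbitrary finite groups: primitive idempotents and units in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a complete set of orthogonal primitive idempotents and matrix units of $\mathbb QG$ can be computed, for every finite group $G$, in expected time polynomial in $|G|$. No assumption is made on the characters of $G$ or on their Schur indices, and no unproved hypothesis is used. When $\mathbb QG$ has no exceptional components, we obtain generators of three nilpotent groups that together generate a subgroup of finite index in $\mathcal U(\mathbb ZG)$.

**MSC:** 16K20, 16S35, 16U60, 20C05, 11Y16.

## 1. Introduction

Primitive idempotents of rational group algebras have been constructed for successively larger classes of groups. Nilpotent groups were treated in [JOR], and certain components of strongly monomial groups in [JORV]. Bakshi, Garg and Olteanu [BGO, Theorems 3.4 and 3.5] treated the components of Schur index 1 given by generalized strong Shoda pairs. Bakshi and Garg [BG] extended this to prime Schur index. The last two constructions start from a cochain that splits a factor set. The cochain is known to exist, but finding it amounts to solving norm equations, and that step is left open.

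On the algorithmic side, Babai and Rónyai [BR] find the irreducible representations of $G$ over $\mathbb C$ in polynomial time. Over $\mathbb Q$, the general algorithm for splitting a simple algebra [IRS] is exponential in the degrees of the algebra and of its centre. The algorithm of [KM] is polynomial, but needs a quantum computer and the generalized Riemann hypothesis.

In this article we remove the hypotheses on the group and on the Schur index, and we also solve the norm equations. Our main result (Theorem 3.8) is that **matrix units in all simple components of $\mathbb QG$ can be computed from the multiplication table of $G$ in expected polynomial time.** We know of no earlier classical polynomial bound, even for the components considered in [BGO].

Section 3 contains the proof. After a reduction to cyclotomic algebras, it has two main steps. The first splits factor sets over cyclotomic fields using essentially only elements of absolute value 1. The second constructs a cyclic algebra in a prescribed Brauer class together with an explicit splitting field of minimal degree. In Section 4 we extend [BGO, Theorem 4.4] on units, and Section 5 gives an example.

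Several ingredients are borrowed:

- The use of $S$-units for norm equations and factor sets is due to Simon [Si] and Fieker [Fi]. Saturation by residue characters is standard; see [BFHP].
- Generators of absolute value 1 are found by the Lenstra–Silverberg form [LS] of the Gentry–Szydlo algorithm. Kirchner [Ki] applied that algorithm to norms from a CM field to its real subfield.
- Lemma 3.6 is a uniform version of Mitsui's prime number theorem (see [Ka]). Related sampling results are proved under the extended Riemann hypothesis in [BPW]. We avoid that hypothesis by averaging over twists.

## 2. Preliminaries

Number fields are subfields of $\mathbb C$, and $c$ or a bar denotes complex conjugation. For cochains we write
$$(\delta x)(\sigma)=\sigma(x)/x,\qquad(\delta a)(\sigma,\rho)=a_\sigma\,\sigma(a_\rho)/a_{\sigma\rho}.$$
The crossed product $(L/F,\tau)$ has an $L$-basis $u_\sigma$ with $u_\sigma x=\sigma(x)u_\sigma$ and $u_\sigma u_\rho=\tau(\sigma,\rho)u_{\sigma\rho}$.

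By a *cyclotomic algebra* we mean a simple component of a rational group algebra of the form $(\mathbb Q(\zeta_k)/F,\tau)$, where $\tau$ is normalized and its values are roots of unity. If a central simple $F$-algebra has degree $d$ and Schur index $m$, its simple module has $F$-dimension $dm$.

For a finite order character $\chi$ of the absolute Galois group of $F$, we write $F(\chi)$ for the corresponding cyclic extension and $\chi_v$ for the local character at $v$.

"Compute" means compute by a randomized algorithm, in time polynomial in the size of the input and in the conductor of the cyclotomic field involved. Intermediate steps may fail. The output is checked in Proposition 3.7, and a run that fails or exceeds its time bound is restarted.

We freely use linear algebra over $\mathbb Z$, lattice reduction, primality testing, factorization of polynomials, and the computation of rings of integers when the ramified primes are known [Le]. We also use Linnik's theorem: the least prime in a reduced class modulo $n$ is $n^{O(1)}$. The remaining tools are as follows.

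**(F1)** The primitive central idempotents of a semisimple $\mathbb Q$-algebra can be computed [FR]. The local indices of a simple algebra at the primes above $q$ can be computed in time polynomial in $q$ and the input size [IR]. For a component of a group algebra, the real indices come from the Frobenius–Schur indicator. So its Schur index can be computed. These computations are deterministic.

**(F2)** The lattice of multiplicative relations among given nonzero elements of a number field can be computed [Ge].

**(F3)** Given a fractional ideal $I$ of $\mathbb Z[\zeta_n]$ with $I\bar I=(1)$, one can decide whether $I=(x)$ with $x\bar x=1$, and if so compute $x$ [LS, Theorem 1.1].

**(F4)** Let $A$ be a simple component of a rational group algebra, with centre $F$, index $m$ and local indices $m_v$. By the Benard–Schacher theorem [BS], $\zeta_m\in F$, conjugate places have the same local index, and the decomposition group of a finite $v$ fixes $\zeta_{m_v}$. If $F$ is not real, $g\mapsto g^{-1}$ gives an involution of the second kind. Hence $\operatorname{inv}_{\bar v}A=-\operatorname{inv}_vA$, and $\operatorname{inv}_vA=0$ when $v=\bar v$ [Sc, Chapter 10].

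**(F5)** Let $M$ be a number field and $\mathfrak m$ an ideal, with $[M:\mathbb Q]$, $\log|D_M|$ and $\log N\mathfrak m$ at most $t$. Let $\psi$ be a Hecke character modulo $\mathfrak m\infty$. Suppose that on the identity component its archimedean part is $\prod|x|_v^{i\xi_v}$, where $\sum\xi_v=0$, $|\xi_v|\le T$ and $T\ge3$. For an absolute constant $C$, the function $L(s,\psi)$ has no zero in
$$\Re s\ge1-(t\log T)^{-C},\qquad|\Im s|\le2T,$$
except possibly one simple real zero when $\psi$ is real. For $|\Im s|\le T$ and in a region of half this width, $L'/L$ minus its polar parts is $(t\log T)^{O(1)}$. This is a weak form of the classical zero-free region [IK, Chapter 5].

**(F6)** If $M$ is reached from $\mathbb Q$ by a tower of normal extensions, a zero of $\zeta_M$ in $(1-1/(16\log|D_M|),1)$ is a zero of the zeta function of a quadratic subfield [St]. For a quadratic field of discriminant $D$, a real zero $\beta$ satisfies $1-\beta\gg1/|D|$. By Landau's theorem, two distinct quadratic fields cannot both have a real zero exceeding $1-c_0/\log|DD'|$, where $c_0>0$ is absolute [IK, Chapter 5].

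## 3. Primitive idempotents

### 3.1. Reduction to cyclotomic algebras

**Lemma 3.1.** *Let $A$ be a simple $\mathbb Q$-algebra. From $A$-modules whose lengths have greatest common divisor 1, one can compute a simple module. From a simple module one can compute a complete set of matrix units.*

**Proof.** We first find a surjection $U\to W$ whenever $U$ is at least as long as $W$ (compare [CIK]). Suppose $\varphi\in\operatorname{Hom}_A(U,W)$ is not surjective. Then its kernel and cokernel are nonzero, so some member $\psi$ of a fixed basis of $\operatorname{Hom}_A(U,W)$ induces a nonzero map between them. A suitable minor shows that $\varphi+x\psi$ has larger rank for some $x\in\{1,\dots,\dim W+1\}$. Repeat this until the map is onto. The coefficients grow only additively.

Let the given modules $V_i$ have lengths $k_i$. The $k_i$ generate $\mathbb Z/k_1$, so a search in this group gives a nonempty sum of at most $k_1$ of them equal to $1+jk_1$. The corresponding direct sum maps onto $V_1^j$ with simple kernel $V$.

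Finally, compute an isomorphism $V^l\to A$ of left modules. It carries the standard matrix units of $\operatorname{End}_A(V^l)$ to matrix units of $\operatorname{End}_A(A)=A^{\rm op}$. ∎

**Lemma 3.2.** *Computing all simple $\mathbb QG$-modules reduces, in polynomial time, to computing the simple modules of cyclotomic algebras $(\mathbb Q(\zeta_k)/F,\tau)$ of prime power degree with $k\le|G|$.*

**Proof.** For each prime $p$ dividing $|G|$ and each cyclic $p'$-subgroup $C$, form $H=C\rtimes P$, where $P$ is a Sylow $p$-subgroup of $N_G(C)$. By Solomon's induction theorem [Is, Theorem 8.10], every simple $\mathbb QG$-module is an integral combination of modules induced from simple modules $W$ of these groups. So, for a primitive central idempotent $e$ of $\mathbb QG$, the lengths of the modules $e\operatorname{Ind}_H^GW$ have greatest common divisor 1. By Lemma 3.1 it suffices to treat $H$.

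We use the usual Clifford reduction. Let $e$ now be a primitive central idempotent of $\mathbb QH$, with simple module $W$. Choose a maximal abelian normal subgroup $Y$ of the group $He$ containing $Ce$. Since $He/Y$ is a $p$-group, $Y$ is its own centralizer.

If the span of $Y$ is not a field, take a primitive idempotent $f$ of this span. Its stabilizer $H_1$ is a proper subgroup of $H$ containing $C$, and $W$ is induced from the simple $\mathbb QH_1$-module $fW$. We continue with the component of $\mathbb QH_1$ that does not annihilate $f$.

If the span is a field, it is $\mathbb Q(\zeta_k)$ with $k=|Y|$. Then $He/Y$ acts faithfully on it, and $\mathbb QHe$ is a cyclotomic algebra of $p$-power degree. ∎

### 3.2. Splitting factor sets

Let $L=\mathbb Q(\zeta_n)$, with maximal real subfield $L^+$. Call a rational prime *good* if no prime of $L$ above it is fixed by $c$. A prime that splits completely in a nonreal subfield of $L$ is good. Call $n$ *admissible* if $4\mid n$ and all prime divisors of $n$ are good.

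**Lemma 3.3.** *If $40\mid n_1$, one can compute a prime $\ell_0\nmid n_1$, with $\ell_0=n_1^{O(1)}$, such that $n=n_1\ell_0$ is admissible and every prime congruent to $1$ modulo $\ell_0$ is good.*

**Proof.** Take $\ell_0\equiv1\pmod5$, and $\ell_0\equiv-1$ modulo $8$ and modulo every odd prime divisor of $n_1$ other than $5$. The primes dividing $n_1$, and those congruent to $1$ modulo $\ell_0$, split in $\mathbb Q(\sqrt{-\ell_0})$. The prime $\ell_0$ splits completely in $\mathbb Q(\zeta_5)$. ∎

**Lemma 3.4.**

*(i) One can compute primes $\ell\equiv1\pmod n$ such that the primes of $L$ above them generate $\operatorname{Cl}(L)$.*

*(ii) Given a prime $p\mid n$ and $x_1,\dots,x_s\in L^\times$, one can compute the kernel of the map $\mathbb F_p^s\to L^\times/L^{\times p}$ that they define.*

**Proof.** Let $\psi\ne1$ be a finite order Hecke character of $L$, and let $t$ bound $n$ and the logarithm of the norm of its conductor. Take $\log X=t^{C'}$ with $C'$ large. By (F5) and the resulting prime number theorem,
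$$\Re\sum_{N\mathfrak l\le X}\psi(\mathfrak l)\log N\mathfrak l\le X/100,$$
since an exceptional zero contributes negatively. With $\psi$ replaced by $1$, the sum is asymptotic to $X$ by Siegel–Walfisz. Choose a random prime $\ell\le X$ with $\ell\equiv1\pmod n$, and a random $\mathfrak l\mid\ell$. Then $\psi(\mathfrak l)\ne0,1$ with probability at least $1/3$.

For (i), apply this to a character trivial on the subgroup generated so far, and use $\log|\operatorname{Cl}(L)|=n^{O(1)}$.

For (ii), intersect the kernels of the $p$-th power residue symbols at random primes $\mathfrak l$. If the intersection is still too large, it contains a product that is not a $p$-th power. Apply the estimate to the Kummer character of that product. ∎

**Proposition 3.5.** *Let $n$ be admissible, $p\mid n$ a prime, and $\Gamma$ a $p$-subgroup of $\operatorname{Gal}(L/\mathbb Q)$. Let $\tau\in Z^2(\Gamma,L^\times)$ be a coboundary. Suppose we are given a cochain $\nu$ with totally positive values in $L^+$ such that $\tau\bar\tau=\delta\nu$. Suppose we are also given a finite set $S_0$ of good primes such that all values of $\tau$ and $\nu$ are $S_0$-units. Then one can compute $a$ with $\delta a=\tau$.*

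**Proof.** Put $\tilde\Gamma=\langle\Gamma,c\rangle$ and $F_0=L^{\tilde\Gamma}$. Let $S$ consist of $S_0$, the prime divisors of $n$, and the primes of Lemma 3.4(i). If $p=2$, add the least prime with Frobenius $\gamma$, for each $\gamma\ne c$ in $\tilde\Gamma$. These primes are good, because $\tilde\Gamma$ is a 2-group and $c$ is not a square, so $c\notin\langle\gamma\rangle$.

**Step 1.** *There is an $S$-unit cochain $a$ with $\delta a=\tau^j$ and $a\bar a=\nu^j$, where $j=2$ for odd $p$ and $j=1$ for $p=2$.*

Write $\tau=\delta a_0$. Outside $S$, the divisor of $a_0$ is a 1-cocycle in a permutation module, so it is the coboundary of an ideal. Since $S$ generates $\operatorname{Cl}(L)$, we may change $a_0$ by some $\delta x$ and assume that its values are $S$-units. For odd $p$, take $a=\nu a_0/\bar a_0$.

Let $p=2$. Then $\mu=a_0\bar a_0/\nu$ is a totally positive 1-cocycle. The element $w=\sum_\sigma\mu_\sigma\in L^+$ is totally positive and satisfies $\delta w=\mu^{-1}$. Outside $S$ its divisor is $\tilde\Gamma$-invariant, so it comes from $F_0$.

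We may divide $w$ by a totally positive element of $F_0$ so that it becomes an $S$-unit. If $\tilde\Gamma=\langle c\rangle$, then $w\in F_0$ and this is clear. Otherwise the elements $\gamma\ne c$ generate $\tilde\Gamma$. By class field theory, the cokernel of the norm from $\operatorname{Cl}(L)$ to the narrow class group of $F_0$ is a quotient of $\tilde\Gamma$. So the primes above $S$ generate that narrow class group, which proves the assertion.

Now $w$ is a local norm from $L$ to $L^+$ everywhere. It is positive, the primes above $S$ split, and at the other primes it is a unit and the extension is unramified. By Hasse's norm theorem, $w=x\bar x$. Outside $S$ we have $(x)=\mathfrak c/\bar{\mathfrak c}$ and $\mathfrak c=(y)$ for some $\mathfrak c$ and $y$. Replacing $x$ by $x\bar y/y$ makes it an $S$-unit. Take $a=a_0\,\delta x$.

**Step 2.** *Let $\mathcal T$ be the group of $S$-units $x$ with $x\bar x=1$. One can compute generators of a group $U_0\subset L^\times$ containing $\mathcal T^h$ for some $h$ prime to $p$.*

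Choose $\mathfrak P_1,\dots,\mathfrak P_s$, one from each conjugate pair of primes above $S$. Let $\Lambda\subset\mathbb Z^s$ consist of the $e$ for which $\prod(\mathfrak P_i/\bar{\mathfrak P}_i)^{e_i}$ has a generator $\omega(e)\in\mathcal T$. By Kronecker's theorem, this generator is unique up to a root of unity.

The group $\operatorname{Cl}(L^+)$ embeds in $\operatorname{Cl}(L)$ with index $h^-$, which is computed from generalized Bernoulli numbers [Wa, Theorems 4.14 and 4.17]. Hence $\Lambda_0=h^-\mathbb Z^s\subset\Lambda$.

Given $e\in\Lambda$ in binary, use repeated squaring, with lattice reduction after each multiplication, to write $\prod\mathfrak P_i^{e_i}=(y)\mathfrak b$. Here $\mathfrak b$ has polynomial size, and $y$ is an unexpanded power product of polynomially many elements of polynomial size. Applying (F3) to $\mathfrak b/\bar{\mathfrak b}$ gives $\omega(e)$ as such a power product.

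Suppose $\Lambda_i$ is known, with $\Lambda_0\subset\Lambda_i\subset\Lambda$ and Hermite basis $e_1,\dots,e_s$. A $p$-th root in $L$ of an element of $\mathcal T$ lies in $\mathcal T$, because $x\bar x$ is positive. Thus $\sum k_le_l\in p\Lambda$ if and only if $\zeta\prod\omega(e_l)^{k_l}$ is a $p$-th power for some root of unity $\zeta\in L$. After reducing all exponents modulo $p$, Lemma 3.4(ii) therefore gives
$$\Lambda_{i+1}=\Lambda\cap p^{-1}\Lambda_i.$$

The bases have entries at most $h^-$, and the $\omega(e_l)$ are recomputed each time, so sizes do not grow. After at most $s\log_2h^-$ steps the chain stops, at a lattice of index $h$ prime to $p$ in $\Lambda$. Let $U_0$ be generated by the roots of unity of $L$ and all factors of the last power products.

**Step 3.** *Solving the equation.*

Let $U_1$ be generated by the $\Gamma$-conjugates of $U_0$ and of the values of $\tau$ and $\nu$. Put $U=\{x\in L^\times:x^2\in U_1\}$. Lemma 3.4(ii) and extraction of square roots give a $\Gamma$-stable generating set of $U$.

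The cochain of Step 1 satisfies $a^2=\nu^j\,a/\bar a$, so $a^h$ has values in $U$. Hence $jh$ kills the class of $\tau$ in $H^2(\Gamma,U)$. So does $|\Gamma|$, and therefore this class is trivial. By (F2), the equation $\delta a=\tau$ in $U$ is a linear system over $\mathbb Z$, which we solve.

The exponents in the solution may be large. Write $a=a'u^{|\Gamma|}$, where $a'$ has exponents in $[0,|\Gamma|)$, and expand $a'$. The cocycle $f=\delta u$ satisfies $f^{|\Gamma|}=\tau/\delta a'$, so its values have polynomial size. Find them by extracting roots and using (F2) to select the correct root. The cochain $a''_\sigma=\prod_\rho f(\sigma,\rho)$ satisfies $\delta a''=f^{|\Gamma|}$. Output $a'a''$. ∎

### 3.3. Elements with prime cofactor

For a number field $M$ and $t\ge3$, put
$$P_t(M)=\sum_{N\mathfrak p\ \text{prime},\ N\mathfrak p>t}N\mathfrak p^{-1-1/t}.$$
Suppose $M$ is abelian of conductor at most $\sqrt t$. By the Brun–Titchmarsh inequality, at most $4x/\log x$ of these primes have norm at most $x$. Partial summation gives, for large $t$,
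$$P_t(M)\le10\log t.\tag{1}$$

**Lemma 3.6.** *Suppose we are given a number field $M$ with its ring of integers, an integer $n$, elements $z_w\in M^\times$ for the primes $w\mid n$, and a sign at each real place. Put $\mathfrak m=(n^3)$ and $\mathfrak a=\prod w^{w(z_w)}$. Let $t$ bound the size of these data, as well as $n$, $[M:\mathbb Q]$, $\log|D_M|$ and $\log N\mathfrak m$. Assume:*

*(a) no real character modulo $\mathfrak m\infty$, including the trivial one, has an $L$-function vanishing in $(1-1/t,1)$;*

*(b) $P_t(M)\le200\log t$.*

*Then in expected time $t^{O(1)}$ one can find $z\in M$ with the given signs such that $z/z_w\in1+n^3\mathcal O_w$ for all $w\mid n$, and $(z)=\mathfrak a\mathfrak P$ with $N\mathfrak P$ a prime exceeding $2^t$.*

**Proof.** Let $d=[M:\mathbb Q]$, and let $r$ be the number of infinite places, with normalized absolute values $|\cdot|_v$. The congruences define a coset $\Omega$ of $\mathfrak m\mathfrak a$ in $\mathfrak a$. Let $\mathcal B\subset M\otimes\mathbb R$ be the region with the given signs and all $|z|_v<R$. Put
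$$X=R^r/N\mathfrak a,\qquad V=\operatorname{vol}(\mathcal B)/\operatorname{covol}(\mathfrak m\mathfrak a).$$

**Step 1.** *Counting.*

Choose a smooth $g$ with $0\le g\le1$, supported in $[1/(8d),1-1/(8d)]$, with integral at least $1-1/(2d)$ and first three derivatives $d^{O(1)}$. Its Mellin transform satisfies $\hat g(1)^r\ge1/2$. For $1/2\le\Re s\le2$ it also satisfies $|\hat g(s)|\le t^{O(1)}(1+|\Im s|)^{-3}$.

With $\Lambda$ denoting the von Mangoldt function on ideals, put
$$\Psi=\sum_{z\in\Omega\cap\mathcal B}\Lambda(z\mathfrak a^{-1})\prod_vg(|z|_v/R).$$
Fourier inversion on the idele class group gives
$$\Psi=\frac1\kappa\sum_\psi\frac{c_\psi}{2\pi i}\int_{(2)}-\frac{L'}{L}(s,\psi)\prod_v\hat g(s+i\xi_v)\,X^s\,ds.\tag2$$
Here $\psi$ runs over the characters of the type in (F5), with $\xi$ unrestricted. Also $|c_\psi|=1$, $c_1=1$, and $\kappa$ is a volume independent of $R$.

Let $\rho_{\mathfrak m}$ be the residue of $\zeta_M$ with the Euler factors at $\mathfrak m$ removed. Replacing $\Lambda$ by $1$ and comparing with the lattice point count as $R\to\infty$ shows that $X/\kappa=V/\rho_{\mathfrak m}$.

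The frequencies $\xi$ lie in the dual of the logarithmic lattice of totally positive units congruent to $1$ modulo $\mathfrak m$. That lattice has minimum at least $e^{-t^{O(1)}}$, by the effective form of Kronecker's theorem. Its covolume, the ray class number and $\kappa$ are at most $e^{t^{O(1)}}$. By Minkowski's second theorem, the dual lattice also has minimum at least $e^{-t^{O(1)}}$. So at most $e^{t^{O(1)}}$ characters have $\xi$ in any one unit cube.

Move (2) to the line $\Re s=1+1/\log X$ and discard the part where $|\Im s|>T$ or $\max|\xi_v|>T$. Move the rest to $\Re s=1-\epsilon$, where $\epsilon=\frac12(t\log T)^{-C}$. By (F5) and (a), only the pole of the trivial character is crossed. Therefore
$$\frac{\kappa\Psi}X=\hat g(1)^r+O\!\left(e^{t^{O(1)}}(\log T)^{O(1)}\Big(\frac{\log X}T+X^{-\epsilon}\Big)\right).$$
Choose first $\log T$ and then $\log X$ as sufficiently large fixed powers of $t$. The error is then negligible.

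Each ideal arises from at most $e^{t^{O(1)}}$ elements in the support of the weight. Hence the terms whose norm is not prime are also negligible. So the support contains $\gg V/(\rho_{\mathfrak m}\log X)$ elements $z$ with $N(z\mathfrak a^{-1})$ prime. These norms are at least $X(8d)^{-r}>2^t$.

**Step 2.** *Sampling.*

Let $\mathfrak m'$ be the product of the primes not dividing $\mathfrak m$ that lie over rational primes at most $t$. Choose uniformly a class of $\Omega$ modulo $\mathfrak m\mathfrak m'\mathfrak a$ for which $z\mathfrak a^{-1}$ is prime to $\mathfrak m'$. Choose a uniform point of $\mathcal B$, to polynomial precision, and round it to that class.

For our $R$, the rounding cell of every element counted in Step 1 lies inside $\mathcal B$. Each such element is therefore obtained with probability $\gg V^{-1}\prod_{\mathfrak p\mid\mathfrak m'}(1-N\mathfrak p^{-1})^{-1}$. The probability of success is thus $\gg1/(\rho_{\mathfrak m\mathfrak m'}\log X)$.

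It remains to bound $\rho_{\mathfrak m\mathfrak m'}$. By its Hadamard product, $s(s-1)$ times the completed zeta function is increasing on $s\ge1$. Comparing $s=1$ with $s=1+1/t$ gives $\operatorname{Res}_{s=1}\zeta_M\ll\zeta_M(1+1/t)$. Removing Euler factors and using (b),
$$\rho_{\mathfrak m\mathfrak m'}\ll\prod_{\mathfrak p\nmid\mathfrak m\mathfrak m'}(1-N\mathfrak p^{-1-1/t})^{-1}\ll e^{P_t(M)}\le t^{200}.$$
Success is recognized by a primality test, and the lemma follows. ∎

### 3.4. Cyclotomic algebras of arbitrary Schur index

**Proposition 3.7.** *Let $A=(\mathbb Q(\zeta_k)/F,\tau)$ be a cyclotomic algebra whose degree $d$ is a power of a prime $p$. Its simple module can be computed in expected time $k^{O(1)}$.*

**Proof.** We may assume $d>1$. Compute the index $m$ by (F1). A proposed module is simple exactly when its $F$-dimension is $dm$, so the output can be checked.

For a multiple $n$ of $kp$, put $L=\mathbb Q(\zeta_n)$. Let $\Gamma$ be the Sylow $p$-subgroup of $\operatorname{Gal}(L/F)$, and inflate $\tau$ to $\operatorname{Gal}(L/F)$.

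**Step 1.** *It suffices to find an extension $K/F$ of degree $m$, linearly disjoint from $L$, and a cochain $a:\Gamma\to(LK)^\times$ with $\delta a=\tau$, where $\Gamma$ acts trivially on $K$.*

The operators $u_\sigma(x)=a_\sigma\sigma(x)$ on $LK$ have factor set $\tau$. The group $\Gamma$ maps onto $\operatorname{Gal}(\mathbb Q(\zeta_k)/F)$; let $\Gamma_0$ be the kernel. The $u_\sigma$ with $\sigma\in\Gamma_0$ form a semilinear action and commute with all the $u_\rho$.

Their fixed space is therefore an $A$-module. By Hilbert 90 it has dimension $m$ over $L^{\Gamma_0}$. Its length is thus $[L^\Gamma:F]$, which is prime to $p$. The regular module has length $d/m$, a power of $p$, so Lemma 3.1 applies.

If $m=1$, take $K=F$ and an admissible $n$, and use Proposition 3.5 with $\nu=1$. From now on $m>1$. We distinguish three cases:

- **I.** $F$ is real, so that $m=2$ by (F4).
- **II.** $F$ is not real and $m\in\{2,4\}$.
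- **III.** $F$ is not real and $m\notin\{2,4\}$.

Let $\Sigma$ be the set of finite primes at which $A$ ramifies. They all divide $k$. In Cases II and III, (F4) lets us write $\Sigma=\Sigma'\sqcup\overline{\Sigma'}$.

**Step 2.** *A Dirichlet character $\chi$ and the conductor $n$.*

Let $p^j$ be the least power of $p$ exceeding $mk^3$. Let $\chi_0$ be a character of order $p^j$ of the cyclotomic $\mathbb Z_p$-extension of $\mathbb Q$.

If $v\in\Sigma$ lies over $q$, then $q=p$ or $q\equiv1\pmod p$, by (F4). In both cases $\chi_0$ has order at least $p^j/q^2$ over $\mathbb Q_q$. So its order over $F_v$ exceeds $m$, as does its order $N$ over $F$.

Let $n_0$ be $40k$ times the conductor of $\chi_0$. We put $\chi=\chi_0\lambda$, with $\lambda$ and an integer $n_1$ chosen as follows.

- In Case I, $\lambda$ is the odd character modulo $4$, and $n_1=n_0$.
- In Case II, $\lambda=1$. Take $\gamma\in\operatorname{Gal}(\mathbb Q(\zeta_{n_0})/F)$ with $\chi(\gamma)$ of order $2m$, and the least prime $r$ with Frobenius $c\gamma$. A prime $\mathfrak r\mid r$ of $F$ is fixed by $c$ and has Frobenius $\gamma^2$. So $\chi_{\mathfrak r}$ is unramified of order $m$. Put $n_1=n_0r$.
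- In Case III, take distinct primes $\ell_1,\ell_2\equiv1\pmod{n_0}$ of size $n_0^{O(1)}$, and a character of order $m$ modulo each. These generate a group $\Theta\cong(\mathbb Z/m)^2$. Choose $\lambda\in\Theta$ at random, and put $n_1=n_0\ell_1\ell_2$.

Let $n=n_1\ell_0$ be as in Lemma 3.3. Then $n=k^{O(1)}$. Since $\lambda^m=1$, the characters $\chi$ and $\chi_0$ have the same order and generate the same subgroup of order $p$, both over $F$ and over each $F_v$ with $v\in\Sigma$. Put $E=F(\chi^m)=F(\chi_0^m)$.

Fix a generator $\sigma_0$ of $\operatorname{Gal}(F(\chi)/F)$. For $b\in F^\times$, let $B(b)=(F(\chi)/F,\sigma_0,b)$, with its usual factor set $\tau_b$. Write $\sigma|_{F(\chi)}=\sigma_0^{i(\sigma)}$ with $0\le i(\sigma)<N$, and define
$$[x]_\sigma=\prod_{i<i(\sigma)}\sigma_0^i(x).\qquad\text{Then}\quad\delta[x]=\tau_{N_{F(\chi)/F}(x)}.\tag3$$

For $v\mid n$, the invariant $\operatorname{inv}_vB(b)$ is computed from the explicit local reciprocity law for cyclotomic extensions of $\mathbb Q_q$. We find $\operatorname{inv}_vA$, for $v\in\Sigma$, by applying (F1) to $A\otimes B(b)^{\rm op}$ for elements $b$ giving each possible value.

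In what follows, $\approx$ means that the quotient lies in $1+n^3\mathcal O_v$. Such a quotient is a local $N$-th power.

**Step 3.** *The field $K$.*

For $v\in\Sigma$ in Case I, and for $v\in\Sigma'$ otherwise, choose a uniformizer $\alpha_v$ with
$$F_v(\alpha_v^{1/p})\not\subset F_v(\chi_0).$$
If $v\nmid p$, any uniformizer works. If $v\mid p$, then $p=2$. There are at least two square classes of uniformizers, and at most one is excluded.

Lemma 3.6 applies to $F$ for a suitable $t=n^{O(1)}$. Indeed, (b) follows from (1). Condition (a) follows from (F6) applied to $F(\psi)$, whose quadratic subfields have discriminant dividing $4n$. We use the lemma as follows, prescribing the value $1$ at all primes over $n$ not mentioned.

- In Case I, find a totally negative $\alpha$ with $\alpha\approx\alpha_v$ on $\Sigma$.
- In Case II, find $\alpha$ with $\alpha\approx\alpha_v$ at $v$ and $\alpha\approx1/\bar\alpha_v$ at $\bar v$, for $v\in\Sigma'$. At $\mathfrak r$, prescribe a unit whose $m$-th Kummer character is $\chi_{\mathfrak r}$.
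- In Case III, find $\alpha_1$ with $\alpha_1\approx\alpha_v$ on $\Sigma'$, and put $\alpha=\alpha_1/\bar\alpha_1$.

Let $\ell_\alpha$ be the large prime supplied by the lemma. Make this construction twice, increasing $t$ the second time so that the two primes $\ell_\alpha$ differ. Select one of the two elements $\alpha$ at random.

Put $K=F(\alpha^{1/m})$. It is totally ramified at a prime over $\ell_\alpha$. So it has degree $m$ and is linearly disjoint from $L$.

Let $\theta$ be the Kummer character of $\alpha$. Its transform $\theta'$ under complex conjugation is the Kummer character of $1/\bar\alpha$. In Cases I and III we have $\theta'=\theta$. In all cases, for $v\in\Sigma$,
$$\theta'_v=\theta_v\ \text{has order }m,\qquad\langle\theta_v\rangle\cap\langle\chi_v\rangle=1.\tag4$$
In Case II we also have $\theta_{\mathfrak r}=\theta'_{\mathfrak r}=\chi_{\mathfrak r}$.

**Step 4.** *The field $M$.*

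Put $M_1=F(\chi\theta^{-1})$ and $M=M_1\bar M_1=F(\chi\theta^{-1},\chi\theta'^{-1})$. Then $[M_1:F]=N$, $E\subset M_1$ and $KM_1=K(\chi)$. Also $M=M_1$ except in Case II.

Let $w$ be a prime of $M$ over $v$, where $v\in\Sigma$ or $v=\mathfrak r$. Then $\chi$ has order exactly $m$ over $M_w$. For $v\in\Sigma$ this follows from (4), because $\chi_v^i\in\langle\chi_v\theta_v^{-1}\rangle$ if and only if $m\mid i$. For $v=\mathfrak r$ it holds because $M_w=F_v$. By local class field theory, the homomorphism
$$z_w\longmapsto\operatorname{inv}_vB(N_{M_w/F_v}z_w)\tag5$$
has image $\frac1m\mathbb Z/\mathbb Z$. A preimage of any value is found by random trial.

*For at least one of the possible pairs $(\alpha,\lambda)$, Lemma 3.6 applies to $M$ with $t=n^{O(1)}$.* Fix such a $t$ large enough for all pairs.

For (a), note that $M/E$ and $E/\mathbb Q$ are abelian, so (F6) applies to $M(\psi)$. An offending zero belongs to a quadratic field with discriminant dividing $4n\ell_\alpha$. As $t$ is large compared with $n$, this discriminant must be divisible by $\ell_\alpha$. The two choices of $\alpha$ would thus give different quadratic fields, contrary to Landau's theorem. So one $\alpha$ satisfies (a) for every $\lambda$.

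For (b) in Cases I and II, we have $[M:E]\le16$, and (1) gives $P_t(M)\le160\log t$.

In Case III we average over $\lambda$. The primes over $\ell_\alpha$ contribute at most $1$. Let $\mathfrak p$ be any other prime of $E$ of prime norm exceeding $t$, and let $e$ be the order of the group $\{\lambda(\mathfrak p):\lambda\in\Theta\}$. At most $m$ primes of $M$ of prime norm lie over $\mathfrak p$. There are none unless $(\chi_0\lambda\theta^{-1})(\mathfrak p)=1$, which holds for a proportion at most $1/e$ of the $\lambda$.

Moreover, $\mathfrak p$ splits completely in the abelian field $E(\Theta^e)$, which has degree $(m/e)^2$ over $E$. By (1) for these fields, the mean of $P_t(M)$ is at most
$$1+\sum_{e\mid m}\frac me\Big(\frac em\Big)^2\,10\log t\le1+20\log t.$$
So (b) holds for some $\lambda$. Our random pair is therefore suitable with probability at least $1/(2m^2)$.

**Step 5.** *One can compute $z'\in M_1$ such that $b=N_{M_1/F}(z')$ satisfies $B(b)\sim A$. One can also compute a totally positive $\nu_0\in F(\chi)$ of norm $b\bar b$, such that $b$ and $\nu_0$ are units outside a known set of good primes.*

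We apply Lemma 3.6 to $M$. Using (5), we can give $B(N_{M/F}z)$ any invariants $x_v\in\frac1m\mathbb Z/\mathbb Z$ on $\Sigma$, and at $\mathfrak r$ in Case II. At the other primes over $n_1$ we prescribe $z\approx1$.

Over $\ell_0$ we prescribe units so that the prime $\ell_z=|N_{M/\mathbb Q}z|/N\mathfrak a$ is congruent to $1$ modulo $\ell_0$. This is possible because $M$ is unramified at $\ell_0$. Then $\ell_z$ is good, and the invariants over $\ell_0$ are zero.

Outside $n$, the character $\chi$ is unramified and $N_{M/F}z$ is a unit at all finite primes but one. If the prescribed invariants, including the real ones, have sum zero, reciprocity forces the invariant at that prime to vanish.

*Cases II and III.* Start with $x_v=\operatorname{inv}_vA$ and $x_{\bar v}=0$ for $v\in\Sigma'$, and let $s$ be their sum. In Case II, put $x_{\mathfrak r}=-s$.

In Case III, we claim that $s=2s'$ for some $s'\in\frac1m\mathbb Z/\mathbb Z$. This is clear for odd $p$. For $p=2$ we have $m\ge8$. By (F4), if $m_v=m$, the number of conjugates of $v$ is divisible by $\varphi(m)$, hence by $4$. So an even number of the terms of $s$ have order $m$, which proves the claim. Subtract $s'$ from both $x_v$ and $x_{\bar v}$ for one $v\in\Sigma'$.

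In both cases the sum is now zero. Put $z'=N_{M/M_1}(z/\bar z)$. Then
$$\operatorname{inv}_vB(b)=x_v-x_{\bar v}=\operatorname{inv}_vA$$
at every finite $v$, with $x_v=0$ where it was not prescribed. Since $b\bar b=1$, we take $\nu_0=1$.

*Case I.* Both $\chi$ and $\theta$ are odd at every real place. So $M$ is totally real and quadratic over $E$, and $E$ is the maximal real subfield of $F(\chi)$.

We have $F(\chi)=F(\xi)$, where $\xi=\zeta_{2^{j+2}}-\zeta_{2^{j+2}}^{-1}$. The unit $\eta=\sigma_0(\xi)/\xi$ lies in $E$, and $N_{E/F}(\eta)=\bar\xi/\xi=-1$.

Let $\varepsilon=1$ if $A$ ramifies at the real places, and $\varepsilon=0$ otherwise. Prescribe $x_v=\operatorname{inv}_vA$ on $\Sigma$. Choose the signs of $z$ so that $\nu_0=\eta^\varepsilon N_{M/E}(z)$ is totally positive, and put $z'=z$. Then $b$ has sign $(-1)^\varepsilon$ at every real place, so $B(b)$ has the same invariants as $A$. Also $N_{F(\chi)/F}(\nu_0)=b^2$.

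In all cases $B(b)\sim A$ by the Albert–Brauer–Hasse–Noether theorem. The set $S_0$ of prime divisors of $n\ell_z$ has the required property.

**Step 6.** *Conclusion.*

The factor set $\tau/\tau_b$ is a coboundary on $\Gamma$. By (3), Proposition 3.5 applies to it with $\nu=[\nu_0]^{-1}$. It yields $a'$ with $\delta a'=\tau/\tau_b$.

Since $KM_1=K(\chi)$ has degree $N$ over $K$,
$$b=N_{M_1/F}(z')=N_{K(\chi)/K}(z').$$
Formula (3) over $K$ gives $\delta[z']=\tau_b$. So $a=a'[z']$ is the cochain required in Step 1. ∎

We can now state the main result.

**Theorem 3.8.** *There is a randomized algorithm which, given the multiplication table of any finite group $G$, computes in expected time $|G|^{O(1)}$:*

*(i) all irreducible representations of $G$ over $\mathbb Q$;*

*(ii) a complete set of matrix units $E^e_{ij}$ in each simple component $\mathbb QGe\cong M_{n_e}(D_e)$, where $D_e$ is a division algebra.*

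*Its output is always correct. In particular, it computes the complete set $\{E_{ii}^e\}$ of orthogonal primitive idempotents of $\mathbb QG$, and the algebras $D_e=E^e_{11}\mathbb QGE^e_{11}$.*

**Proof.** Lemma 3.2 and Proposition 3.7 give (i), and Lemma 3.1 then gives (ii). The output of Proposition 3.7 is checked, and the reductions are deterministic. ∎

## 4. Units

A simple component is *exceptional* if it is one of the following:

- a noncommutative division algebra other than a totally definite quaternion algebra;
- $M_2(D)$, where $D$ is $\mathbb Q$, an imaginary quadratic field, or a definite quaternion algebra over $\mathbb Q$.

We need two known results. First, suppose $M_l(D)$ is not exceptional and $l\ge2$. For a nonzero ideal $J$ of an order $\mathcal O\subset D$, the elementary matrices with off-diagonal entry in $J$ generate a subgroup of finite index in $SL_l(\mathcal O)$ (Bass, Vaserstein, Liehl, Venkataramana; see [BGO, Theorem 4.1]).

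Second, let $\mathcal M$ be the maximal order of the centre of $\mathbb QG$. Let $\mathcal C$ be the set of Bass units
$$(1+g+\dots+g^{k-1})^{\varphi(|g|)}+\frac{1-k^{\varphi(|g|)}}{|g|}(1+g+\dots+g^{|g|-1}),$$
where $g\in G$, $1\le k\le|g|$ and $(k,|g|)=1$. By the Bass–Milnor theorem, their reduced norms generate a subgroup of finite index in $\mathcal U(\mathcal M)$ [JR, Chapter 11].

Let $s$ be a common denominator of the matrix units in Theorem 3.8, and let $h=|\mathcal U(\mathcal M/|G|\mathcal M)|$. Define
$$V^+=\langle1+s^2E^e_{i1}gE^e_{1j}: i<j\rangle,\qquad V^-=\langle1+s^2E^e_{i1}gE^e_{1j}: i>j\rangle,$$
where $g$ runs over $G$ and $e$ over the primitive central idempotents. Put $U=\langle\operatorname{Nrd}(u)^h:u\in\mathcal C\rangle$.

**Theorem 4.1.** *Let $G$ be a finite group such that $\mathbb QG$ has no exceptional components. Then $U$ is a group of central units of $\mathbb ZG$, and $V^\pm$ are nilpotent subgroups of $\mathcal U(\mathbb ZG)$. Both $\langle U,V^+,V^-\rangle$ and $\langle\mathcal C,V^+,V^-\rangle$ have finite index in $\mathcal U(\mathbb ZG)$. The generators of the latter group can be computed in expected polynomial time.*

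**Proof.** Since $|G|\mathcal M\subset\mathbb ZG$, the group $U$ lies in $\mathcal U(\mathbb ZG)$. The generators of $V^\pm$ are unipotent elements of $\mathbb ZG$, and they are upper, respectively lower, triangular. So $V^\pm$ are nilpotent.

Put $\Lambda_e=E_{11}^e\mathbb ZGE_{11}^e$. Since $s\Lambda_e\Lambda_e\subset\Lambda_e$, the lattice $\mathcal O_e=\mathbb ZE^e_{11}+s\Lambda_e$ is an order in $D_e$, and $J_e=s^2\Lambda_e$ is an ideal of it. The group $\langle V^+,V^-\rangle$ is the direct product of the corresponding elementary groups.

When $n_e=1$, the group $SL_1(\mathcal O_e)$ is finite. Hence $\langle V^+,V^-\rangle$ has finite index in $\prod_eSL_{n_e}(\mathcal O_e)$. By commensurability of orders, it has finite index in the kernel of $\operatorname{Nrd}$ on $\mathcal U(\mathbb ZG)$.

The reduced norms of $U$ and of $\langle\mathcal C\rangle$ have finite index in $\mathcal U(\mathcal M)$. This proves both index assertions. The last assertion follows from Theorem 3.8. ∎

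## 5. Example: $G=Q_8\times(C_n\rtimes\Delta)$

Let $\Delta$ be any subgroup of $(\mathbb Z/n)^\times$, and put $F=\mathbb Q(\zeta_n)^\Delta$. The algebra $\mathbb Q(C_n\rtimes\Delta)$ has the component $(\mathbb Q(\zeta_n)/F,1)\cong M_{|\Delta|}(F)$. Hence $\mathbb QG$ has the component
$$M_{|\Delta|}\!\left(\Big(\frac{-1,-1}F\Big)\right).$$

Its Schur index is 1 exactly when $x^2+y^2=-1$ has a solution in $F$. In that case, a primitive idempotent gives a two-dimensional module for the quaternion algebra, and hence, by linear algebra, a solution.

Norm equations are therefore unavoidable, already for these elementary groups with Schur index 1. Since $|G|\le8n^2$, Theorem 3.8 solves $x^2+y^2=-1$, whenever it is solvable, in any abelian field of conductor $n$ in expected time $n^{O(1)}$.

## 6. Conclusion

Primitive idempotents and matrix units of $\mathbb QG$ can be computed in expected polynomial time for every finite group and every Schur index. In particular, they can always be chosen with coefficients of polynomial bit length.

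The result is an algorithm rather than a closed formula, and we have not tried to make its exponent small. Random choices are used in Lemmas 3.4 and 3.6 and in the local computations, and we do not know a deterministic polynomial-time algorithm. The application to units still excludes exceptional components.
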